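\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\un}{\mathsf{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Hil}{\mathsf{Hil}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cores}{cores}

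\begin{document}

\title[Closed points on fibred varieties]
{The Brauer--Manin obstruction for closed points of small degree on varieties fibred over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, and then Harpaz and Wittenberg, proved fibration theorems for 0-cycles on a variety $X$ fibred over the projective line over a number field. Their arguments use closed points of degree at least $r-1$, where $r$ is the number of geometric points of the base lying under non-split fibres. We prove the fibration theorem for single closed points, in every degree $\delta\geqslant\lfloor 2r/3\rfloor$: if the Brauer--Manin obstruction controls rational points on the fibres, it controls closed points of degree $\delta$ on $X$. No condition is put on the fields of definition or the splitting fields of the non-split fibres. Interpolation is replaced by the circle method, together with a moment estimate for lattices of rank $3$.
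\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a number field $k$, whose set of places is denoted by $\Omega_k$. A family $\{z_v\}$ of 0-cycles on the varieties $X_v=X\times_kk_v$ which comes from a global 0-cycle is orthogonal to the Brauer group:
$$\sum_{v\in\Omega_k}\inv_v\langle\alpha,z_v\rangle=0\qquad\text{for all }\alpha\in\Br(X).$$
Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predict a converse, known as the exactness of the sequence $(\mathrm E)$, see \cite{Wit}. The fibration method tries to deduce such statements for the total space of a morphism $\pi:X\to\P^1$ from the corresponding statements for its fibres.

After the work of Salberger \cite{Sal} and of Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CTSD,CTSSD}, Liang \cite[Thm.~2.1]{Lia} obtained a fibration theorem for 0-cycles of any degree $\delta$ which allows both non-split fibres and Brauer--Manin obstructions in the smooth fibres. He assumed that all fibres are abelian-split, and he restricted the ramification of the Brauer group of the generic fibre. Harpaz and Wittenberg \cite{HW} removed these two assumptions.

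The 0-cycles given by these theorems need not be effective. One first finds a closed point of large degree, and then corrects the degree by a subtraction. It is a finer question to ask for which $\delta$ one can find \emph{a closed point} of degree $\delta$ approximating given effective local 0-cycles. For $\delta=1$ this is the fibration problem for rational points.

The parameter that governs this question is the rank $r$ of $\pi$, the total degree of the closed points of $\P^1$ with non-split fibre. In the papers just quoted, a closed point of degree $\delta$ of the base is produced by prescribing the values of its equation at these $r$ geometric points. Interpolation requires $\delta\geqslant r-1$, which is the range of \cite[\S3.4]{Lia}. It corresponds to the theorem for rational points in rank at most $2$, see \cite{HWW}. Smaller degrees have been reached under special assumptions on the non-split fibres, for instance for conic bundles \cite{CTC}, in some cases of rank $3$ \cite{HWW}, or when all non-split fibres lie over rational points, where additive combinatorics applies \cite[\S9]{HW}, \cite{Kai}. For the relation with rational points on symmetric powers, see \cite{LLZ,CZ}.

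In this paper we go below the interpolation bound for arbitrary non-split fibres and over every number field. Theorem \ref{main} treats all degrees
$$\delta\geqslant\lfloor 2r/3\rfloor .$$
This bound is smaller than $r-1$ as soon as $r\geqslant4$. In particular we obtain a fibration theorem for quadratic points in rank $4$. Taking $\delta$ large gives back the conclusions of Liang's theorem without his two assumptions. We do not reach the statement one would like best, the case of all $\delta\geqslant 1$. Remark \ref{limit} shows where our method stops.

The new ingredient is Proposition \ref{split}. It provides polynomials of degree about $2r/3$ whose values at $r$ given algebraic points are divisible only by primes that split in a given number field. We look for these values in the form $ab$, where $a$ and $b$ are norms and $b$ is about as large as $a^2$, and we count the solutions by the circle method. The Cauchy--Schwarz inequality bounds the minor arcs by the average number of short vectors in a family of lattices of rank $3$. This use of a bilinear structure comes from the work of Heath-Brown \cite{HB} and Maynard \cite{May} on incomplete norm forms, and the proportion $2/3$ is also the limit of Maynard's bilinear estimate. To bound the average we adapt the height functions of Eskin, Margulis and Mozes \cite{EMM}, see also \cite{KKLM}. For rational points of $\P^1$, systems of this kind were treated with the circle method by Schindler and Skorobogatov \cite{SS}.

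Proposition \ref{split} is proved in \S\ref{prelim}, after some standard tools. In \S\ref{proof} we deduce the main theorem, following the pattern of \cite{Har94}, \cite{Lia} and \cite{HW}. Examples are given in \S\ref{examples}.

\section{Statement of the main result}\label{statement}

Effective 0-cycles of degree $\delta\geqslant1$ on $X_v$ are the $k_v$-points of $\Sym^\delta X$, and we give them the $v$-adic topology. Consider the families $\{z_v\}_{v\in\Omega_k}$ of effective 0-cycles of degree $\delta$ orthogonal to $\Br(X)$. We say that the Brauer--Manin obstruction is the only obstruction
\begin{itemize}
\item[-] \emph{to the Hasse principle for closed points of degree $\delta$}, if $X$ has a closed point of degree $\delta$ whenever there is such a family;
\item[-] \emph{to weak approximation for closed points of degree $\delta$}, if every such family can be approximated, at any finite set of places, by a closed point of degree $\delta$.
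\end{itemize}
For 0-cycles that are not assumed effective we use the definitions of \cite[\S2]{Lia}, where approximation means equality in $\CH_0(X_v)/N$ for a given $N>0$.

A \emph{fibration} is a morphism $\pi:X\to\P^1$ with geometrically integral generic fibre $X_\eta$, the variety $X$ being as in the introduction. We write $X_{\bar\eta}$ for the geometric generic fibre. A closed fibre is \emph{split} if it has a geometrically integral component of multiplicity $1$. The \emph{rank} of $\pi$ is the sum of the degrees of the closed points with non-split fibre. A \emph{generalized Hilbertian subset} of $\P^1$ is the set of closed points with connected fibre in an integral finite \'etale cover of a dense open subset of $\P^1$. The intersection of two such subsets contains a third.

\begin{thm}\label{main}
Let $\pi:X\to\P^1$ be a fibration of rank $r$ over a number field $k$ such that
\begin{itemize}
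\item[(mult)] every closed fibre has a component of multiplicity $1$;
\item[(gen)] $\Pic(X_{\bar\eta})$ is torsion-free and $\Br(X_{\bar\eta})$ is finite.
\end{itemize}
Let $\Hil\subset\P^1$ be a generalized Hilbertian subset, and let $\delta$ be a positive integer with $\delta\geqslant\lfloor 2r/3\rfloor$.

Let $\{z_v\}_{v\in\Omega_k}$ be a family of effective 0-cycles of degree $\delta$ orthogonal to $\Br(X)$, and let $S\subset\Omega_k$ be finite. Then there are a point $\theta\in\Hil$ of degree $\delta$ with smooth fibre, and an adelic point $\{M_w\}_{w\in\Omega_{k(\theta)}}$ of $X_\theta$ orthogonal to $\Br(X_\theta)$, such that $\sum_{w\mid v}M_w$ is as close as we wish to $z_v$ for $v\in S$.

In particular, suppose that on the smooth fibres over the points of degree $\delta$ of $\Hil$ the Brauer--Manin obstruction is the only obstruction, respectively,
\begin{itemize}
\item[(1)] to the Hasse principle for rational points;
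\item[(2)] to weak approximation for rational points.
\end{itemize}
Then on $X$ it is the only obstruction, respectively,
\begin{itemize}
\item[(1)] to the Hasse principle for closed points of degree $\delta$;
\item[(2)] to weak approximation for closed points of degree $\delta$.
\end{itemize}
\end{thm}

\begin{rem}\label{hyp}
Both hypotheses hold if $X_{\bar\eta}$ is rationally connected: see \cite{GHS} for (mult) and \cite[Rem.~2.2]{Lia} for (gen). Hypothesis (mult) is weaker than the hypothesis (ab-sp) of \cite[Thm.~2.1]{Lia}, and the hypothesis (Br) of that theorem is not needed. We explain in \S\ref{previous} how its conclusions for 0-cycles of arbitrary degree follow.
\end{rem}

\begin{cor}\label{norm}
Let $K/k$ be any finite extension and let $P(t)\in k[t]$ be non-zero, with $s$ distinct geometric roots. Put $r=s$ if $[K:k]$ divides $\deg P$, and $r=s+1$ otherwise. Let $X$ be a smooth projective model of $N_{K/k}(\mathbf x)=P(t)$ on which $t$ defines a morphism to $\P^1$. Then for every positive $\delta\geqslant\lfloor2r/3\rfloor$ the Brauer--Manin obstruction is the only obstruction to weak approximation for closed points of degree $\delta$ on $X$.
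\end{cor}

\section{Preliminaries to the proof}\label{prelim}

The first four subsections put known tools in the form we need. The new material is in \S\ref{lattices} and \S\ref{values}.

\subsection{Formal lemma}
We need Harari's formal lemma for effective cycles of a fixed degree.

\begin{lem}\label{formal}
Let $X^0\subset X$ be a dense open subset, $B\subset\Br(X^0)$ a finite subgroup and $S\subset\Omega_k$ a finite set. For $v\in S$ let $z_v$ be an effective 0-cycle of degree $\delta\geqslant1$ on $X^0_v$. Suppose that the character $\varphi=\sum_{v\in S}\inv_v\langle\,\cdot\,,z_v\rangle$ of $B$ vanishes on $B\cap\Br(X)$. Then one can add finitely many places to $S$, each with an effective 0-cycle of degree $\delta$ on $X^0_v$, so that the new sum vanishes on $B$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of characters of $B$ which, for infinitely many $v$, are given by evaluation at a point of $X^0(k_v)$. By \cite[Thm.~2.1.1]{Har94}, a class of $B$ outside $\Br(X)$ takes a non-zero value on $X^0(k_v)$ for infinitely many $v$. So the annihilator of $\Gamma$ lies in $B\cap\Br(X)$, and $-\varphi$ is a sum of elements of $\Gamma$. Realize the terms by points $x_v$ at distinct large places $v\notin S$. At such a place there is also a point $y_v\in X^0(k_v)$ at which $B$ vanishes, namely an integral point of a model. Take $z_v=x_v+(\delta-1)y_v$.
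\end{proof}

\subsection{Moving lemma}

\begin{lem}[{\cite[p.~89]{CTSD}, \cite[p.~19]{CTSSD}}]\label{moving}
Let $X^0\subset X$ be a dense open subset. By an arbitrarily small displacement of its points, an effective 0-cycle on $X_v$ can be changed into an effective 0-cycle $z$ on $X^0_v$ such that $\pi_*z$ has no multiple point.
\end{lem}

A small displacement does not change the pairing with finitely many given Brauer classes defined along the cycle.

\subsection{Comparison of Brauer groups}

\begin{prop}[{\cite[Thm.~3.5.1]{Har94}, \cite[Thm.~2.3.1]{Har97}, \cite[\S4]{HW}}]\label{special}
Under \textup{(gen)}, the group $\Br(X_\eta)/\Br(k(t))$ is finite, and it specializes onto $\Br(X_\theta)/\Br(k(\theta))$ for all $\theta$ in some generalized Hilbertian subset.
\end{prop}

\subsection{Hilbert's irreducibility theorem}
The next lemma is Ekedahl's argument \cite{Eke}, applied to the space of polynomials.

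\begin{lem}\label{hilbert}
Let $\delta\geqslant1$, let $P\in k[t]$ be monic and let $S\subset\Omega_k$ be finite. There are a finite set $S'$ of finite places outside $S$ and polynomials $f_v\in O_v[t]$ of degree $\delta$ $(v\in S')$, whose resultants with $P$ are units, with the following property. Every $f\in k[t]$ of degree at most $\delta$ which is close enough to the $f_v$ is irreducible of degree $\delta$ and defines a point of $\Hil$.
\end{lem}

\begin{proof}
Let $Z\to U'$ define $\Hil$. We may assume that $U'\subset\mathbb A^1$ and that $P$ is invertible on $U'$. Let $V^0$ be the variety of separable polynomials of degree $\delta$ with all roots in $U'$. The pairs $(f,z)\in V^0\times Z$ with $f(t(z))=0$ form an open subset of a vector bundle over $Z$, hence an integral finite \'etale cover of $V^0$. We want its fibre over $f$ to be connected.

Let $G$ be the group of its Galois closure. By Chebotarev's theorem and its geometric form \cite[Lem.~1.2]{Eke}, each conjugacy class of $G$ is, for infinitely many $v$, the Frobenius class of an $\mathbb F_v$-point of a model of $V^0$. Choose such points at distinct large places, one for each class, and lift them to $f_v$. If $f$ has the same reductions, its decomposition group meets every conjugacy class, so it is equal to $G$.
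\end{proof}

\subsection{Lattices of rank three}\label{lattices}

In this subsection and the next one there is no fibration. We fix a monic separable polynomial $P\in k[t]$ of degree $r$ and write
$$A=k[t]/(P)=k_1\times\dots\times k_n,\qquad r_i=[k_i:k].$$
Let $e_i\in k_i$ be the class of $t$. We fix $0\leqslant\delta<r$ and put $c=r-\delta-1$. Let $V\subset A$ be the space of polynomials of degree at most $\delta$. By Euler's formula, its orthogonal for the trace form is
$$W=\{g/P'\;;\ \deg g<c\},\qquad \dim_kW=c.$$

A place of $A$ means a place of one of the $k_i$. Absolute values are normalized as modules of local fields, so that the product formula holds. We write $\Ad_K$ for the ad\`eles of $K$, $|\cdot|$ for the id\`ele norm, and $W_\Ad=W\otimes_k\Ad_k$. The compact group $\mathbb T=W_\Ad/W$ is given volume $1$. For $\gamma\in\Ad_A$ put
$$h(\gamma)=\prod_u\max(1,|\gamma|_u).$$

Call a finite place $v$ \emph{good} if $P\in O_v[t]$ and $P$ is separable modulo $v$. Then $O_v[t]/(P)$ is the ring of integers of $A\otimes k_v$. Let $W(O_v)$ be the set of $g/P'$ with $g\in O_v[t]$ and $\deg g<c$. A non-zero polynomial of degree less than $c$ has at most $c-1$ roots. This gives two facts for $v$ good.
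\begin{itemize}
\item[(W1)] If $\gamma=g/P'\in W\otimes k_v$ and the least valuation of a coefficient of $g$ is $-j$, then the places $u\mid v$ with $u(\gamma)=-j$ have total degree at least $r-c+1$.
\item[(W2)] If $v$ splits completely in $A$, the projection of $W(O_v)\subset O_v^r$ to any $c$ coordinates is an isomorphism onto $O_v^c$.
\end{itemize}
Fix a good place $v_0$ which splits completely in $A$. Let $q$ be the order of its residue field and $\varpi$ a uniformizer, viewed as an id\`ele equal to $1$ away from $v_0$.

Let $K$ be one of the $k_i$. On $K_u^3$ let $\|\cdot\|_u$ be the maximum norm if $u$ is finite, and the Euclidean norm raised to the power $[K_u:\mathbb R]$ otherwise. For $g\in\SL_3(\Ad_K)$ and $0\neq x\in K^3$ put $\|gx\|=\prod_u\|gx\|_u$. This depends only on the line $Kx$, and it is below a given bound for only finitely many lines. Write $g^*={}^tg^{-1}$. The cross product satisfies $g^*(x\times x')=gx\times gx'$. Hence, for independent $x,x'$,
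\begin{equation}\label{cross}
\|g^*(x\times x')\|\leqslant\|gx\|\,\|gx'\|.
\end{equation}
Define
$$\rho(g)=\max\Bigl(1,\ \max_{x\ne0}\|gx\|^{-1},\ \max_{x\neq0}\|g^*x\|^{-1}\Bigr).$$
For $g=(g_i)\in\SL_3(\Ad_A)$ put $\rho(g)=\prod_i\rho(g_i)$. This function is right invariant under $\SL_3(A)$.

\begin{lem}\label{count}
For a compact set $C\subset\Ad_A^3$ we have $\#\{x\in A^3\,;\,gx\in C\}\ll_C\rho(g)$.
\end{lem}

\begin{proof}
We may assume that $A=K$ is a field and that there is a non-zero solution. Among the solutions choose a basis $x_1,\dots,x_j$ of their span. Let $\mathcal D$ be a relatively compact fundamental domain for $\Ad_K/K$, of volume $1$. As $\sum t_ix_i$ runs through the solutions, the sets $(t_i)+\mathcal D^j$ are disjoint. They lie in
$$\Bigl\{(t_i)\in\Ad_K^j\;;\ \sum t_i\,gx_i\in C'\Bigr\},$$
where $C'$ is a product of balls depending only on $C$. Computing place by place, this set has volume $\ll\|gx_1\wedge\dots\wedge gx_j\|^{-1}$. For $j=1,2,3$ the last quantity equals $\|gx_1\|^{-1}$, $\|g^*(x_1\times x_2)\|^{-1}$ and $1$ respectively.
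\end{proof}

Consider the matrices
$$\Delta=\begin{pmatrix}\varpi&&\\&\varpi&\\&&\varpi^{-2}\end{pmatrix},\qquad
\un(\gamma,\gamma')=\begin{pmatrix}1&&\\&1&\\ \gamma&\gamma'&1\end{pmatrix}.$$
For an integer $m\geqslant0$ we put $H=q^m$ and
$$\rho_m(\gamma,\gamma')=\rho\bigl(\Delta^m\un(\gamma,\gamma')\bigr),\qquad(\gamma,\gamma')\in\mathbb T^2.$$

\begin{lem}\label{large}
We have $\rho_m\leqslant H^{2r}$. Suppose that $H$ is large, that $1\leqslant Q\leqslant H$ and that $\rho_m(\gamma,\gamma')>H^{2r}/Q$. Then $\gamma$ has a representative in $W_\Ad$ with $h(\varpi^{-3m}\gamma)\leqslant Q$.
\end{lem}

\begin{proof}
Let $g=\Delta^m\un(\gamma,\gamma')$ and $0\ne x\in k_i^3$. The product formula, applied to the first non-zero coordinate of $x$, gives $\|g_ix\|\geqslant H^{-r_i}$. Next,
$$g_i^*x=\bigl(\varpi^{-m}(x_1-\gamma_ix_3),\ \varpi^{-m}(x_2-\gamma'_ix_3),\ \varpi^{2m}x_3\bigr).$$
If $x_3=0$ then $\|g_i^*x\|\geqslant1$. If $x_3=1$ then $\|g_i^*x\|\geqslant H^{-2r_i}h(\varpi^{-3m}(\gamma_i-x_1))$, with $h$ taken over the places of $k_i$. So $\rho(g_i)\leqslant H^{2r_i}$.

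Under the hypothesis it follows that $\rho(g_i)>H^{2r_i}/Q\geqslant H^{r_i}$ for every $i$. Thus $\rho(g_i)=\|g_i^*x\|^{-1}$ for some $x$ with $x_3=1$. Taking the product over $i$, we find $a\in A$ with $h(\varpi^{-3m}(\gamma-a))\leqslant Q$. For $0\leqslant j\leqslant\delta$ the element $\Tr_{A/k}(at^j)$ of $k$ equals $\Tr((a-\gamma)t^j)$. The product of its absolute values is therefore $\ll H^{-3}Q$. For $H$ large this element is zero, so $a\in W$.
\end{proof}

\begin{lem}\label{moment}
For every $\varepsilon>0$ we have $\displaystyle\int_{\mathbb T^2}\rho_m^{3c/r}\ll_\varepsilon H^\varepsilon$.
\end{lem}

\begin{proof}
We may assume $c\geqslant1$. Fix an integer $s\geqslant1$ and put $\tau=q^s$ and $O=O_{v_0}$, with volume $1$.

\emph{A local estimate.} Let $y\in k_{v_0}^3$ have norm $1$. We claim that
\begin{equation}\label{local}
\int_{O^2}\|\Delta^s\un(b,b')y\|^{-3}\,db\,db'\leqslant2,\qquad
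\int_{O^2}\|(\Delta^s\un(b,b'))^*y\|^{-3}\,db\,db'\leqslant2 .
\end{equation}
Take the first integral. If $|y_1|,|y_2|<1$, the norm is $\tau^2$. Otherwise $z=y_3+by_1+b'y_2$ is uniformly distributed in $O$, and the integral is
$$\int_O\max(\tau^{-1},\tau^2|z|)^{-3}dz\leqslant\sum_{j=0}^{3s}q^{-j}\tau^{-6}q^{3j}\leqslant2 .$$
Take the second integral. If $|y_3|<1$, the norm is $\tau$. Otherwise $z=(y_1-by_3,y_2-b'y_3)$ is uniformly distributed in $O^2$, and the integral is
$$\int_{O^2}\max(\tau^{-2},\tau\|z\|)^{-3}dz\leqslant\sum_{j=0}^{3s}q^{-2j}\tau^{-3}q^{3j}\leqslant2 .$$

\emph{One step.} Put $R=\tau^{4r}$, $\tilde\rho(g_i)=\max(\rho(g_i),R)$ and $\tilde\rho(g)=\prod_i\tilde\rho(g_i)$. Fix $g\in\SL_3(\Ad_A)$, and let $p=\Delta^s\un(\beta,\beta')$ with $\beta,\beta'\in W(O)$. The matrices $p$ and $p^*$ are trivial away from $v_0$, and they divide $\|\cdot\|$ by at most $\tau^{2r}=R^{1/2}$.

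Let $x_i$ minimize $\|g_ix\|$ and let $x_i^*$ minimize $\|g_i^*x\|$. If $x$ is not proportional to $x_i$, then \eqref{cross} gives $\|g_ix\|^2\geqslant\|g_ix\|\,\|g_ix_i\|\geqslant\rho(g_i)^{-1}$. Hence
$$\|p_ig_ix\|^{-1}\leqslant(R\rho(g_i))^{1/2}\leqslant\tilde\rho(g_i).$$
The same holds with stars. Therefore
$$\tilde\rho(p_ig_i)\leqslant\tilde\rho(g_i)\max\Bigl(1,\ \frac{\|g_ix_i\|}{\|p_ig_ix_i\|},\ \frac{\|g_i^*x_i^*\|}{\|p_i^*g_i^*x_i^*\|}\Bigr).$$
For a place $u\mid v_0$ of $k_i$, let $F_u$ be the same maximum formed with $\|\cdot\|_u$. Then $\tilde\rho(pg)\leqslant\tilde\rho(g)\prod_{u\mid v_0}F_u$. The function $F_u$ depends only on the coordinates $(\beta_u,\beta'_u)\in O^2$, and $\int F_u^3\leqslant5$ by \eqref{local}.

Index the $r$ places above $v_0$ by $\Z/r\Z$ and put $G_j=F_jF_{j+1}\cdots F_{j+c-1}$. By (W2), $\int G_j^3\leqslant5^c$ for the probability measure on $W(O)^2$. Since $\prod_uF_u^{3c/r}=\prod_jG_j^{3/r}$, H\"older's inequality gives
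\begin{equation}\label{onestep}
\int_{W(O)^2}\tilde\rho\bigl(\Delta^s\un(\beta,\beta')g\bigr)^{3c/r}d\beta\,d\beta'\leqslant5^c\,\tilde\rho(g)^{3c/r}.
\end{equation}

\emph{Iteration.} Let $J(m)=\int_{\mathbb T^2}\tilde\rho(\Delta^m\un(\gamma,\gamma'))^{3c/r}$, which is finite by Lemma \ref{large}. We have
$$\Delta^{m+s}\un(\gamma+\varpi^{3m}\beta,\gamma'+\varpi^{3m}\beta')=\Delta^s\un(\beta,\beta')\,\Delta^m\un(\gamma,\gamma').$$
The measure on $\mathbb T^2$ is invariant under translation, so \eqref{onestep} gives $J(m+s)\leqslant5^cJ(m)$. Thus $J(m)\ll_s5^{cm/s}$. It remains to choose $s$ with $5^{c/s}\leqslant q^\varepsilon$.
\end{proof}

\subsection{Polynomials with split values}\label{values}

We keep the notation $P,A,V,W,\delta,c$. Let $L/k$ be a finite Galois extension, with a fixed embedding of each $k_i$. For a place $u$ of $k_i$, let $\rec_u:k_{i,u}^*\to\Gal(L/k_i)^{\mathrm{ab}}$ be the local reciprocity map.

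\begin{prop}\label{split}
Suppose that $3c<r$. Let $S\subset\Omega_k$ be a finite set containing the archimedean places. For $v\in S$ let $f_v\in k_v[t]$ be prime to $P$ and of degree at most $\delta$. Suppose that
\begin{equation}\label{recip}
\sum_{v\in S}\sum_{u\mid v}\rec_u\bigl(f_v(e_i)\bigr)=0\quad\text{in }\Gal(L/k_i)^{\mathrm{ab}}
\end{equation}
for each $i$. Then there is $f\in k[t]$ of degree at most $\delta$, as close as we wish to $f_v$ for $v\in S$, with the following property. If $v\notin S$ does not split completely in $L$, then $f\in O_v[t]$ and every $f(e_i)$ is a unit above $v$.
\end{prop}

\begin{proof}
We may add finite places to $S$, with $f_v=1$. Put $C_1=(6[L:k])^r$ and fix a non-trivial character $\psi$ of $\Ad_k/k$. We can thus assume that each $v\notin S$ is good and unramified in $L$, that $\psi$ has conductor $O_v$, and that the residue field has order $q_v\geqslant3C_1$. We choose $v_0\notin S$ split completely in $L$, and we write $\e(z)=\psi(\Tr z)$ for $z\in\Ad_A$. Implied constants may depend on all the data, but not on $m$.

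\medskip\noindent\emph{(a) The counting function.}
Let $\mathcal L=L^n$, viewed as an $A$-algebra with norm map $\Nm$. Let $\mathbf f$ be the id\`ele of $A$ equal to $f_v$ for $v\in S$ and to $1$ elsewhere. By \eqref{recip} and Artin's isomorphism
$$\Ad_{k_i}^*/k_i^*N_{L/k_i}\Ad_L^*\simeq\Gal(L/k_i)^{\mathrm{ab}},$$
we can write $\mathbf f=\lambda\Nm(\xi)$ with $\lambda\in A^*$ and $\xi\in\Ad_{\mathcal L}^*$. Since $v_0$ splits, there is an id\`ele $\Pi$ of $\mathcal L$, equal to $1$ away from $v_0$, with $\Nm(\Pi)=\varpi$.

Define $\phi=\prod_v\phi_v$ on $\Ad_L$ as follows.
\begin{itemize}
\item[-] For $v\in S$, $\phi_v\geqslant0$ is smooth (locally constant if $v$ is finite), positive at $1$, and supported in a small compact neighbourhood of $1$ in $(L\otimes k_v)^*$.
\item[-] For $v\notin S$ split completely in $L$, $\phi_v$ is the indicator of the integers.
\item[-] For the other $v$, $\phi_v$ is the indicator of the units.
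\end{itemize}
Call a prime of $L$ \emph{forbidden} if it lies over a place of the third kind. Such a prime has norm at least $q_v^2$, so $\int\phi>0$. Here $\Ad_L/L$ has volume $1$. Put $\Phi(x_1,\dots,x_n)=\prod\phi(x_i)$, and for $a,b\in A$ put
$$\omega_1(a)=\sum_{\substack{x\in\mathcal L\\ \lambda\Nm(x)=a}}\Phi(\xi^{-1}\Pi^mx),\qquad
\omega_2(b)=\sum_{\substack{y\in\mathcal L\\ \Nm(y)=b}}\Phi(\Pi^{2m}y).$$
If $\omega_1(a)\omega_2(b)\neq0$, then $ab=\mathbf f\,\varpi^{-3m}\Nm(x'y')$ with $\Phi(x')\Phi(y')\ne0$. If moreover $ab\in V$, then $f=ab$ has the required properties. So it suffices to prove that
$$\mathcal R=\sum_{ab\in V}\omega_1(a)\omega_2(b)=\int_{\mathbb T}T(\gamma)\,d\gamma,
\qquad T(\gamma)=\sum_{a,b}\omega_1(a)\omega_2(b)\,\e(\gamma ab),$$
is non-zero when $H=q^m$ is large.

Let $Q=H^\eta$ with a small $\eta>0$, and let
$$\mathfrak M=\{\varpi^{3m}\beta\;;\ \beta\in W_\Ad,\ h(\beta)\leqslant Q\}.$$
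If two elements of $\mathfrak M$ differ by an element of $W$, the product of the absolute values of each component of that element is $\ll H^{-3}Q^2$. Hence $\mathfrak M$ injects into $\mathbb T$ for $H$ large. Let $\mathfrak m$ be the complement of its image.

\medskip\noindent\emph{(b) Sums and integrals.}
Let $\nu=[L:\Q]$ and let $D\geqslant1$ be an integer. Let $F$ be a function on $L_\infty\times\widehat O_L$ with $|F|\leqslant1$, invariant under $D\widehat O_L$, and $D$-Lipschitz in the first variable on a fixed ball containing the support of $\phi_\infty$. We claim that, for id\`eles $\zeta$ of $L$ with a fixed archimedean part,
\begin{equation}\label{riemann}
|\zeta|\sum_{x\in L}(\phi F)(\zeta x)=\int_{\Ad_L}\phi F+O\bigl(D|\zeta|^{1/(3\nu)}\bigr).
\end{equation}

Write $\phi=\sum_{\mathfrak q}\mu(\mathfrak q)\phi_{\mathfrak q}$. Here $\mathfrak q$ runs through the squarefree products of forbidden primes, and $\phi_{\mathfrak q}$ is the product of $\prod_{v\in S}\phi_v$ with the indicator of the multiples of $\mathfrak q$ away from $S$. Note that $\sum(N\mathfrak q)^{-2/3}<\infty$. In the sum for $\phi_{\mathfrak q}$, the element $x$ is non-zero, is bounded in $L_\infty$, and belongs to a fractional ideal $\mathfrak b$ of norm $\asymp N\mathfrak q\,|\zeta|$. The first minimum of $\mathfrak b$ is $\gg(N\mathfrak b)^{1/\nu}$, so by Minkowski's second theorem all its successive minima are $\asymp(N\mathfrak b)^{1/\nu}$. Hence the normalized sum and the integral for $\phi_{\mathfrak q}$ are both $O(1/N\mathfrak q)$.

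The function $\phi_{\mathfrak q}F$ is invariant under $D_0D\mathfrak q\widehat O_L$ for a fixed integer $D_0$. On each coset of this group we have a Riemann sum for an $O(D)$-Lipschitz function, with cells of diameter $O(D(N\mathfrak b)^{1/\nu})$. The error for $\phi_{\mathfrak q}$ is therefore
$$\ll(N\mathfrak q)^{-1}\min\bigl(1,D^2(N\mathfrak q\,|\zeta|)^{1/\nu}\bigr)\leqslant(N\mathfrak q)^{-2/3}D\,|\zeta|^{1/(3\nu)}.$$
Summing over $\mathfrak q$ proves \eqref{riemann}.

\medskip\noindent\emph{(c) Major arcs.}
Let $h(\beta)\leqslant Q$. The archimedean components of $\beta$ are $O(Q)$, and its denominator divides a positive integer at most $Q$. So $\e(\beta\mathbf f\,\Nm(xy))$ satisfies the conditions of (b) in each of its $2n$ variables, with $D\ll Q$. Applying \eqref{riemann} to these variables in turn, we get
$$T(\varpi^{3m}\beta)=|\xi|H^{3r}\bigl(I(\beta)+O(QH^{-1/(3\nu)})\bigr),$$
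where
$$I(\beta)=\iint\Phi(x)\Phi(y)\,\e(\beta\mathbf f\,\Nm(xy))\,dx\,dy.$$
The same description of $\beta$ shows that the set $\{h\leqslant Q\}\subset W_\Ad$ has volume $\ll Q^{O(1)}$. Multiplication by $\varpi^{3m}$ multiplies volumes in $W_\Ad$ by $H^{-3c}$. So we can fix $0<\eta<1$ small enough that
\begin{equation}\label{major}
\int_{\mathfrak M}T=|\xi|H^{3r-3c}\Bigl(\int_{h(\beta)\leqslant Q}I(\beta)\,d\beta+o(1)\Bigr).
\end{equation}

We show that $I$ is integrable on $W_\Ad$, with non-zero integral. Up to a positive constant, $I=\prod_vI_v$, where $I_v$ is the Fourier transform of the probability law of $\mathbf f_v\Nm(xy)$ when $x,y$ have density proportional to $\Phi_v$.

Let $v\in S$. The norm is a submersion on invertible elements. So this law has a smooth compactly supported density, which is positive at $f_v$. Hence $I_v$ is a Schwartz--Bruhat function. By Fourier inversion, its integral over $W\otimes k_v$ is a positive multiple of the integral of the density over $V\otimes k_v$. This is positive because $f_v\in V\otimes k_v$.

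Let $v\notin S$, and give $W(O_v)$ volume $1$. Then $I_v=1$ on $W(O_v)$. The law is a product over the places $u\mid v$ of $A$, and each factor is invariant under $O_u^*$ since $L/k$ is unramified at $v$. The probability that $u(\Nm(xy))\geqslant j$ is at most $(2[L:k]/q_u)^j$. Indeed, either $\Nm(xy)$ is a unit at $u$, or it is a product of at most $2[L:k]$ independent uniform elements of $O_u$. The mean of $\e$ over $zO_u^*$ is $1$, $-1/(q_u-1)$ or $0$ according as $u(z)\geqslant0$, $u(z)=-1$ or $u(z)\leqslant-2$. So if $u(\beta)=-j<0$, the factor of $I_v(\beta)$ at $u$ has modulus at most $(6[L:k]/q_u)^j$. By (W1) and the inequality $r-2c+1\geqslant2$,
$$\int_{(W\otimes k_v)\setminus W(O_v)}|I_v|\leqslant\sum_{j\geqslant1}q_v^{jc}\,C_1^j\,q_v^{-j(r-c+1)}\leqslant2C_1q_v^{-2}<1.$$
The product of the local integrals thus converges absolutely, and no factor is zero. By \eqref{major},
\begin{equation}\label{lower}
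\Bigl|\int_{\mathfrak M}T\Bigr|\gg H^{3r-3c}.
\end{equation}
If $c=0$ then $\mathfrak m$ is empty and the proof is finished.

\medskip\noindent\emph{(d) Minor arcs.}
In the sum defining $\omega_1(a)$, the ideal of $\xi^{-1}\Pi^mx$ is integral and has norm $\ll H^r$. Its relative norm is determined by $a$, and it determines $x$ up to $O(1)$ choices. So $\omega_1\ll H^\varepsilon$ by the divisor bound, and likewise $\omega_2\ll H^\varepsilon$. There is a compact set $C\subset\Ad_A$, independent of $m$, such that $\omega_1$ is supported in $\varpi^{-m}C$ and $\omega_2$ in $\varpi^{-2m}C$. By \eqref{riemann}, $\sum_b\omega_2(b)\ll H^{2r}$.

Choose a Schwartz--Bruhat function $\Psi\geqslant0$ on $\Ad_A$ with $\Psi\geqslant1$ on $C$ and with $\widehat\Psi$ compactly supported. The Cauchy--Schwarz inequality gives
$$\Bigl|\int_{\mathfrak m}T\Bigr|^2\ll H^{2r+\varepsilon}\sum_{b\in A}\Psi(\varpi^{2m}b)\Bigl|\sum_a\omega_1(a)\int_{\mathfrak m}\e(\gamma ab)\,d\gamma\Bigr|^2.$$
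We expand the square and use Poisson's formula
$$\sum_{b\in A}\Psi(\varpi^{2m}b)\,\e(zb)=H^{2r}\sum_{a''\in A}\widehat\Psi\bigl(\varpi^{-2m}(z+a'')\bigr)$$
with $z=\gamma a-\gamma'a'$. For a triple $x=(a,-a',a'')$ which contributes, the vector $\Delta^m\un(\gamma,\gamma')x$ lies in a fixed compact set. By Lemma \ref{count},
\begin{equation}\label{minor}
\Bigl|\int_{\mathfrak m}T\Bigr|^2\ll H^{4r+3\varepsilon}\int_{\mathfrak m^2}\rho_m .
\end{equation}
On $\mathfrak m^2$ we have $\rho_m\leqslant H^{2r}/Q$ by Lemma \ref{large}. As $3c<r$, Lemma \ref{moment} gives
$$\int_{\mathfrak m^2}\rho_m\leqslant\Bigl(\frac{H^{2r}}{Q}\Bigr)^{1-3c/r}\int_{\mathbb T^2}\rho_m^{3c/r}\ll H^{2r-6c+\varepsilon-\eta(1-3c/r)}.$$
Taking $4\varepsilon<\eta(1-3c/r)$, we get $\int_{\mathfrak m}T=o(H^{3r-3c})$. Together with \eqref{lower}, this shows that $\mathcal R\neq0$ for $m$ large.
\end{proof}

\begin{rem}\label{limit}
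Since $\rho_m\geqslant1$, the right side of \eqref{minor} is $\gg H^{4r}$ when $c\geqslant1$. The square of the main term has order $H^{6r-6c}$. So this argument gives nothing when $3c\geqslant r$.
\end{rem}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A rational point of $X_\theta$ is a closed point of $X$ of degree $\deg\theta$. So (1) and (2) follow from the first assertion, which we now prove.

\medskip\noindent\emph{Outline of the proof.}
After choosing integral models in Step \ref{s1}, we turn the Brauer--Manin condition into the reciprocity condition \eqref{recip} in Step \ref{s2}. Proposition \ref{split} gives the point $\theta$ in Step \ref{s3}. Local points of $X_\theta$ are constructed in Step \ref{s4}. In Step \ref{s5} we modify finitely many of them, as in \cite{Har94}, to make the family orthogonal to $\Br(X_\theta)$.

\medskip\noindent\emph{Notation.}
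Let $\Lambda\subset\Br(X_\eta)$ be a finite subgroup which maps onto $\Br(X_\eta)/\Br(k(t))$. Choose a dense open subset $U\subset\P^1$ over which $\pi$ is smooth and such that $\Lambda\subset\Br(\pi^{-1}(U))$. Choose the coordinate $t$ so that $\infty\in U$.

Let $P_1,\dots,P_n$ be the points with non-split fibre. If $r<\delta+1$, we remove $\delta+1-r$ rational points other than $\infty$ from $U$ and add them to this list. Its total degree is then $r'=\max(r,\delta+1)$. The hypothesis on $\delta$ means that $2r<3(\delta+1)$. Hence $c=r'-\delta-1$ satisfies
\begin{equation}\label{range}
0\leqslant3c<r'.
\end{equation}
Let $P_{n+1},\dots,P_l$ be the other points outside $U$. Their fibres are split. We identify $P_i$ with its monic equation, and we write $k_i$ for its residue field and $e_i\in k_i$ for the class of $t$. By Proposition \ref{special} we may assume that $\Hil\subset U$, and that $\Lambda$ maps onto $\Br(X_\theta)/\Br(k(\theta))$ for all $\theta\in\Hil$.

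For $1\leqslant i\leqslant l$, choose a non-empty smooth irreducible open subset $Y_i$ of the fibre over $P_i$, geometrically integral over $k_i$ if $i>n$. This is possible by (mult). After shrinking $Y_i$, the residues of the elements of $\Lambda$ define a homomorphism $\pi_1(Y_i)\to\Hom(\Lambda,\Q/\Z)$. Let $G_i$ be its image, $Y'_i\to Y_i$ the corresponding connected cover, and $k'_i$ the algebraic closure of $k_i$ in the function field of $Y'_i$. For $i>n$ the extension $k_i'/k_i$ is abelian and its group is a quotient of $G_i$. Fix a finite Galois extension $L/k$ and an embedding of each $k'_i$ in $L$.

Put $X^0=\pi^{-1}(U\setminus\{\infty\})$. Let $B\subset\Br(X^0)$ be the finite group generated by $\Lambda$ and by the classes
$$A_{i,\chi}=\pi^*\cores_{k_i(t)/k(t)}(\chi,e_i-t),\qquad1\leqslant i\leqslant l,\quad\chi\in\Hom(\Gal(L/k_i),\Q/\Z).$$

\begin{step}\label{s1}\emph{Integral models.}

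We enlarge $S$ so that it contains the archimedean places, the places dividing the order of $B$ and the places ramified in $L$, and so that the following hold.
\begin{itemize}
\item[(a)] The polynomial $P_1\cdots P_l$ is integral and has separable reduction outside $S$. The morphism $\pi$ extends to a projective flat morphism $\mathcal X\to\P^1_{O_S}$ with $\mathcal X$ smooth over $O_S$, and $B\cap\Br(X)$ extends to $\mathcal X$.
\item[(b)] Let $\mathcal U$ be the complement in $\P^1_{O_S}$ of the closures of the $P_i$. Over $\mathcal U$ the morphism is smooth, its closed fibres have rational points, and $\Lambda$ extends to $\mathcal X_{\mathcal U}$.
\item[(c)] Each $Y_i$ extends to an open subset $\mathcal Y_i$ of the inverse image of the closure of $P_i$, along which the morphism is smooth. The cover extends to a finite \'etale $G_i$-cover $\mathcal Y'_i\to\mathcal Y_i$.
\item[(d)] Let $u$ be a place of $k_i$ outside $S$, with residue field $\mathbb F_u$. If $u$ splits completely in $k'_i$, then $\mathcal Y_i(\mathbb F_u)$ contains a point with trivial Frobenius. If $i>n$, every element of $G_i$ above $\Frob_u\in\Gal(k'_i/k_i)$ is the Frobenius of a point of $\mathcal Y_i(\mathbb F_u)$.
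\end{itemize}
The points in (b) and (d) are given by the Lang--Weil estimates and by \cite[Lem.~1.2]{Eke}.
\end{step}

\begin{step}\label{s2}\emph{The reciprocity condition.}

By (a), the places outside $S$ contribute nothing to the pairing with $B\cap\Br(X)$. We apply Lemma \ref{moving} at the places of $S$, then Lemma \ref{formal}, then Lemma \ref{moving} at the new places. After enlarging $S$, we may thus assume that for $v\in S$ the cycle $z_v$ is effective of degree $\delta$ and lies in $X^0$, that $\pi_*z_v$ is defined by a monic separable polynomial $f_v$ of degree $\delta$, and that
\begin{equation}\label{sumS}
\sum_{v\in S}\inv_v\langle\alpha,z_v\rangle=0\qquad\text{for all }\alpha\in B.
\end{equation}
By the projection formula,
$$\inv_v\langle A_{i,\chi},z_v\rangle=\sum_{u\mid v}\chi\bigl(\rec_u(f_v(e_i))\bigr).$$
So \eqref{recip} holds for all $1\leqslant i\leqslant l$.
\end{step}

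\begin{step}\label{s3}\emph{Choice of $\theta$.}

Let $S'$ and $(f_v)_{v\in S'}$ be given by Lemma \ref{hilbert} for the polynomial $P_1\cdots P_l$. For each $i>n$ choose a place $v_i\notin S\cup S'$ which splits completely in $L$, the $v_i$ being distinct, and a place $u_i\mid v_i$ of $k_i$. Choose a monic $f_{v_i}\in O_{v_i}[t]$ of degree $\delta$, prime to $P_1\cdots P_l$, with $u_i(f_{v_i}(e_i))=1$.

These additional places contribute nothing to \eqref{recip}. In view of \eqref{range}, we can apply Proposition \ref{split} to $P=P_1\cdots P_n$ and to the set $S\cup S'\cup\{v_i\}$. We get a polynomial $f$ which defines a point $\theta\in\Hil$ of degree $\delta$. Write $v(f)$ for the least valuation of a coefficient of $f$. If the approximation is good enough, then:
\begin{itemize}
\item[(i)] if $v\notin S$ does not split completely in $L$, then $v(f)=0$ and $f(e_i)$ is a unit above $v$ for all $i\leqslant n$;
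\item[(ii)] $v_i(f)=0$ and $u_i(f(e_i))=1$ for $i>n$;
\item[(iii)] $\sum_{u\nmid S}u(f(e_i))\Frob_u=0$ in $\Gal(k'_i/k_i)$ for $i>n$.
\end{itemize}
Here (iii) follows from \eqref{recip} and the global reciprocity law.
\end{step}

\begin{step}\label{s4}\emph{Local points on $X_\theta$.}

Let $v\in S$. By Krasner's lemma and the implicit function theorem, there are points $M_w\in X_\theta(k(\theta)_w)$, for $w\mid v$, close to the points of $z_v$. By \eqref{sumS},
\begin{equation}\label{sumw}
\sum_{w\mid S}\inv_w\alpha(M_w)=0\qquad\text{for all }\alpha\in\Lambda.
\end{equation}

Now let $w$ lie above $v\notin S$, and let $\vartheta\in k(\theta)$ be the class of $t$. We say that $w$ has \emph{type} $i$ if $w(P_i(\vartheta))>0$. By (a), a place has at most one type. If $w$ has no type, then $\theta$ defines an $O_w$-point of $\mathcal U$. By (b) and Hensel's lemma there is a point $M_w$ at which $\Lambda$ vanishes.

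Suppose that $w$ has type $i$. The reduction of $\vartheta$ determines a place $u\mid v$ of $k_i$ and an embedding $k_{i,u}\subset k(\theta)_w$. We write $w\mapsto u$, and we put
$$n_w=w(P_i(\vartheta))\,[\mathbb F_w:\mathbb F_u].$$
By Gauss's lemma, $u(f(e_i))-v(f)$ is the sum of the numbers $u(e_i-x)$ over those roots $x$ of $f$, in an algebraic closure of $k_{i,u}$, which are congruent to $e_i$. A place $w\mapsto u$ accounts for $[k(\theta)_w:k_{i,u}]$ of these roots, and they contribute $n_w$ in total. So for every place $u$ of $k_i$ above a place $v\notin S$,
\begin{equation}\label{mult}
\sum_{w\mapsto u}n_w=u(f(e_i))-v(f).
\end{equation}
By (c), any $y_w\in\mathcal Y_i(\mathbb F_u)$ lifts to a point $M_w\in X_\theta(k(\theta)_w)$. The residue formula \cite[Cor.~2.4.3]{Har94} gives, with a suitable sign convention for residues,
\begin{equation}\label{residue}
\inv_w\alpha(M_w)=n_w\Frob_{y_w}(\alpha)\qquad\text{for all }\alpha\in\Lambda,
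\end{equation}
where $\Frob_{y_w}\in G_i\subset\Hom(\Lambda,\Q/\Z)$ is the Frobenius over $\mathbb F_u$.

If $i\leqslant n$, then \eqref{mult} and (i) show that $v$ splits completely in $L$. By (d) we can choose $y_w$ with trivial Frobenius, and then $\Lambda$ vanishes at $M_w$. If $i>n$, we choose any $y_w$, which exists by (d).
\end{step}

\begin{step}\label{s5}\emph{Orthogonality to the Brauer group.}

For $i>n$ put $g_i=\sum n_w\Frob_{y_w}\in G_i$, the sum being over the places of type $i$. By \eqref{mult}, its image in $\Gal(k'_i/k_i)$ is
$$\sum_{v\notin S}\sum_{u\mid v}\bigl(u(f(e_i))-v(f)\bigr)\Frob_u .$$
By (i) we have $\Frob_u=0$ whenever $v(f)\neq0$. So this image is zero by (iii).

By (ii) and \eqref{mult}, there is a place $w_i\mapsto u_i$ with $n_{w_i}=1$. The element $\Frob_{y_{w_i}}-g_i$ lies above $\Frob_{u_i}$. By (d) it is the Frobenius of a point of $\mathcal Y_i(\mathbb F_{u_i})$. We replace $y_{w_i}$ by this point and change $M_{w_i}$ accordingly. After this change $g_i=0$.

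Now \eqref{sumw} and \eqref{residue} show that $\{M_w\}$ is orthogonal to $\Lambda$. As $\theta\in\Hil$, it is orthogonal to $\Br(X_\theta)$. The points above $S$ have not been modified, so the theorem is proved.
\end{step}
\end{proof}

\section{Explicit examples}\label{examples}

\subsection{Normic equations}

\begin{proof}[Proof of Corollary \ref{norm}]
The generic fibre is geometrically rational, so Remark \ref{hyp} applies. Almost all closed fibres are smooth compactifications of torsors under tori. They satisfy hypothesis (2) by Sansuc's theorem \cite{San}. Whether a fibre is split does not depend on the smooth projective model \cite[\S1]{Sko}. The equation shows that the fibres over $\mathbb A^1$ are split away from the roots of $P$. If $\deg P=j[K:k]$, the substitution $\mathbf x\mapsto t^j\mathbf x$ shows that the fibre at infinity is split too. So the rank is at most $r$, and Theorem \ref{main} applies.
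\end{proof}

For example, the Brauer--Manin obstruction controls closed points of every degree $\delta\geqslant2$ when $P$ is cubic and $K$ is arbitrary. The same holds when $P$ and $K/k$ both have degree $4$. This includes the biquadratic equations with $P$ an irreducible quartic, which belong to the type studied by Wei \cite{Wei} and in \cite[Cor.~2.3]{Lia}, and no relation between $K$ and $k[t]/(P)$ is required.

More generally, suppose that $X_\eta$ is birational to a homogeneous space of a connected linear group with connected geometric stabilizers. Then hypothesis (2) holds by Borovoi's theorem \cite{Bor}. So conclusion (2) is unconditional in all degrees $\delta\geqslant\lfloor2r/3\rfloor$.

\subsection{Previous results for 0-cycles}\label{previous}

Assume (mult) and (gen). Assume also that for all $\theta\in\Hil$ the Brauer--Manin obstruction is the only obstruction to weak approximation on $X_\theta$, either for rational points or for 0-cycles of degree $1$. We check that the same then holds on $X$ for 0-cycles of any degree $\delta\in\Z$, as in \cite{Lia} and \cite{HW}.

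The group $\Br(X)/\Br(k)$ is finite. Indeed its image in $\Br(X_\eta)/\Br(k(t))$ is finite, and by (mult) a class of $\Br(k(t))$ which is unramified on $X$ has only finitely many possible systems of residues. Choose finitely many classes of $\Br(X)$ generating it.

Let $\{z_v\}$ have degree $\delta$ and be orthogonal to $\Br(X)$, and let $S$ and $N$ be given. Enlarge $S$ so that outside $S$ the generators vanish on all 0-cycles and $X(k_v)\neq\emptyset$. Let $a$ be a positive multiple of $N$ which kills the generators, and let $z_0$ be a closed point of $X$, of degree $d_0$. For $v\in S$, let $z_v^-$ be the negative part of $z_v$ and put
$$z'_v=z_v+ad_0z_v^-+aj_vz_0 .$$
We choose the integers $j_v\geqslant0$ so that these effective cycles have the same large degree $\delta'\equiv\delta\pmod{ad_0}$. For $v\notin S$, let $z'_v$ be any effective cycle of degree $\delta'$. The family $\{z'_v\}$ is orthogonal to $\Br(X)$, so Theorem \ref{main} gives $\theta$ and $\{M_w\}$.

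The class of an effective cycle in $\CH_0(X_v)/N$ is locally constant \cite[Lem.~1.8]{Wit}. So the hypothesis on $X_\theta$ gives a 0-cycle of degree $\delta'$ on $X$ with the same class as $z_v$ in $\CH_0(X_v)/N$ for $v\in S$. Subtracting a multiple of $az_0$ brings the degree back to $\delta$.

The same argument applies to the Hasse principle. We recover in this way conclusions (1) and (2) of \cite[Thm.~2.1]{Lia}. Conclusion (3), the exactness of $(\mathrm E)$, is derived from (2) at the beginning of \cite[\S4]{Lia}.

\end{document}
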